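\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal{R}}

\begin{document}
\title{\large\bf Super Perelman Ricci flows, log-Sobolev inequalities\\ and a two-point maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{minipage}{115mm}
{\bf Abstract}. In this paper, we give a short proof of the theorem of S.~Li and X.-D.~Li which characterizes $K$-super Perelman Ricci flows by five inequalities for the heat semigroup of the Witten Laplacian. All five follow by differentiating one two-point inequality, which is proved by the maximum principle on a compact set. The five converses follow from one local barrier. The metrics are only assumed complete and the potentials $C^2$. No estimate at infinity, Laplacian comparison, semigroup interpolation or stochastic analysis is used.
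\end{minipage}

\section{Introduction}

The Ricci flow $\partial_tg=-2Ric$ originates in the work of Hamilton \cite{H}. Perelman \cite{P} added a potential $\phi$ and showed that the modified equation $\partial_tg=-2(Ric+\nabla^2\phi)$ is a gradient flow. Supersolutions of this equation can be recognized from the behavior of the heat equation.

We first fix the notation. Let $M$ be a connected $n$-manifold without boundary, and $g(t)$, $t\in[0,T]$, a smooth family of complete metrics with distances $d_t$. Let $\phi(t)\in C^2(M)$, with $\nabla\phi$ and $\nabla^2\phi$ continuous on $[0,T]\times M$. The Witten Laplacian and its Bakry-Emery Ricci curvature \cite{BE} are
$$L=\Delta_{g(t)}-\nabla\phi(t)\cdot\nabla,\qquad Ric(L)=Ric+\nabla^2\phi .$$
We write
$$\Box=\partial_t-L,\qquad \cR={1\over2}{\partial g\over\partial t}+Ric(L).$$
The family is a $K$-super Perelman Ricci flow if $\cR\geq Kg$. We denote by $P_{s,t}$ the minimal heat semigroup of $L$, recalled in Section 2.1.

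For a fixed metric and potential, the bound $Ric(L)\geq Kg$ is equivalent to log-Sobolev, Poincar\'e and gradient inequalities for the heat semigroup, see Bakry and Ledoux \cite{BL}. McCann and Topping \cite{MT} characterized super Ricci flows by contraction of the Wasserstein distance. In \cite[Theorem 1.1]{LL}, S.~Li and X.-D.~Li extended the Bakry-Ledoux equivalence to time dependent metrics and potentials. The purpose of this paper is to give a simpler proof of their theorem.

In the statement, $0\leq s<t\leq T$ are arbitrary, and $f$ is any positive continuous function for which the solution $P_{s,\cdot}f$ exists, i.e., is locally bounded on $[s,t]\times M$. Where $|\nabla f|$ occurs, $f$ is locally Lipschitz and $|\nabla f|(x)=\limsup_{y\to x}|f(y)-f(x)|/d_s(x,y)$. The gradient of $P_{s,t}f$ is taken in $g(t)$. Integrals may equal $+\infty$, and for $K=0$ the coefficients are read as limits.

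\begin{theorem}\label{main}
Let $K\in\mathbb{R}$. The following statements are equivalent:

\smallskip
(i) $\cR\geq Kg$ on $[0,T]\times M$,

\smallskip
(ii) $\displaystyle P_{s,t}(f\log f)-P_{s,t}f\log P_{s,t}f\leq{1-e^{-2K(t-s)}\over2K}P_{s,t}\Big({|\nabla f|^2\over f}\Big)$,

\smallskip
(iii) $\displaystyle {|\nabla P_{s,t}f|^2\over P_{s,t}f}\leq{2K\over e^{2K(t-s)}-1}\big(P_{s,t}(f\log f)-P_{s,t}f\log P_{s,t}f\big)$,

\smallskip
(iv) $\displaystyle P_{s,t}f^2-(P_{s,t}f)^2\leq{1-e^{-2K(t-s)}\over K}P_{s,t}(|\nabla f|^2)$,

\smallskip
(v) $\displaystyle |\nabla P_{s,t}f|^2\leq{K\over e^{2K(t-s)}-1}\big(P_{s,t}f^2-(P_{s,t}f)^2\big)$,

\smallskip
(vi) $\displaystyle |\nabla P_{s,t}f|^2\leq e^{-2K(t-s)}P_{s,t}(|\nabla f|^2)$.
\end{theorem}

In the 2017 preprint of \cite{LL}, the left side of (v) is divided by $P_{s,t}f$. Scaling $f$ shows that this is a misprint, and the restatement in \cite[Theorem 1.2]{Li} has the form above.

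The idea is to compare two solutions at two different points. One is a Dirichlet solution on a bounded domain, the other is a solution on all of $M$, and the comparison is penalized by the squared distance. The first point cannot reach the boundary, where its solution vanishes. The second cannot escape to infinity, because of the penalty. So the maximum principle applies on a noncompact manifold just as on a closed one. The outcome is Proposition \ref{two}, and its first order expansion gives (ii)--(vi).

\begin{remark}{\rm
The proofs in \cite{LL} and in Haslhofer and Naber \cite{HN} apply the Bochner formula, and then differentiate under the semigroup or use a maximum principle on all of $M$. This is short on a closed manifold, but in general it requires control of $\nabla P_{s,t}f$ at infinity. Accordingly, \cite{HN}, which treats $\phi=0$ and $K=0$, assumes bounds on the curvature and on $\partial_tg$, and \cite{Li} assumes bounded geometry. The metric measure version of Kopfer and Sturm \cite{KS} also has uniform hypotheses. Cheng \cite{Ch} allows unbounded geometry, by means of a diffusion on the frame bundle, a comparison theorem and an It\^o formula for the distance, and a Bismut type derivative formula. Here the problem at infinity does not arise, and conservativeness is a by-product. For the converse, one barrier replaces the separate short time expansions, and $L$ is never differentiated in time.}
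\end{remark}

\begin{remark}{\rm
The ingredients have the following sources. For two-point maximum principles on manifolds see Andrews and Clutterbuck \cite{AC}. They are applied to Li-Yau type Harnack inequalities in \cite{AHS,JL}. The parallel variation of a geodesic is the computation behind \cite{MT}. For a fixed metric, Proposition \ref{two} joins three known inequalities: Wang's Harnack inequality \cite{W} (the case $a(s)\to0$), hypercontractivity of the Hopf-Lax semigroup \cite{BoGL,BBG} (the case $a(t)\to0$), and an exponential form of the commutation of the heat and Hopf-Lax semigroups \cite{Ku,BGL} (the case $q=1$). In those papers such inequalities are deduced from gradient or log-Sobolev estimates, and recovering the estimates by differentiation is also an idea of \cite{BoGL,BGL}. Our contribution is to prove the two-point inequality first, directly from (i), and to base the whole theorem on it. The test function in the converse is the usual one, see \cite{HN}.}
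\end{remark}

As in \cite{LL}, Theorem \ref{main} yields a Hamilton type Harnack inequality.

\begin{theorem}\label{ham}
Suppose that $\cR\geq-Kg$ with $K\geq0$, and let $0<u\leq A$ solve $\partial_tu=Lu$ on $[0,T]\times M$. Then, for $t>0$,
$${|\nabla u|^2\over u^2}\leq{2K\over1-e^{-2Kt}}\log{A\over u}\leq\Big({1\over t}+2K\Big)\log{A\over u}.$$
\end{theorem}

Section 2 contains the two-point inequality. Theorems \ref{main} and \ref{ham} are proved in Section 3.

\section{A two-point inequality for Witten Laplacian}

\subsection{The heat semigroup}

We use only standard local theory of linear parabolic equations, see \cite[Chapters IV and VII]{Lie}. Let $D$ be a smooth relatively compact domain, with $D=M$ allowed if $M$ is closed. Each $0\leq v_0\in C_c(D)$ is the value at time $s$ of a unique classical solution $v\geq0$ of $\Box v=0$ in $D$ vanishing on $\partial D$. For continuous $f\geq0$, $P_{s,t}f$ is the supremum of these Dirichlet solutions over all $D$ and all $v_0\leq f$. When locally bounded, it is the smallest nonnegative solution with initial value $f$, and it is positive if $f$ is. The map $f\mapsto P_{s,t}f(x)$ is integration against a measure of mass at most one.

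By interior estimates, if locally uniformly bounded solutions converge pointwise, then so do their gradients for $t>s$. Since $\nabla\phi$ is $C^1$ in space, the equation may be differentiated once in space. Thus a solution $u$ has $\nabla u\in W^{2,1}_{p,\rm loc}$ for all $p<\infty$, and $\nabla^2u$ is continuous. This holds up to $t=s$ if the initial value is smooth. The weak maximum principle is valid for continuous functions in $W^{2,1}_{n+1,\rm loc}$.

Completeness enters through the following fact: $d_r(x,y)$ is continuous in $(r,x,y)$, and
\begin{equation}\label{proper}
\{(r,x,y):\ x\in\overline D,\ d_r(x,y)\leq R\}\quad\mbox{is compact for all }R>0.
\end{equation}
Indeed, the closed $3R$-neighborhood of $\overline D$ for $g(r_0)$ is compact, so $g(r)\to g(r_0)$ uniformly on it as $r\to r_0$. Hence, for $r$ near $r_0$, curves from $\overline D$ of $g(r)$-length at most $2R$ stay in this neighborhood and have almost the same length in both metrics.

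\subsection{The two-point inequality}

\begin{proposition}\label{two}
Suppose that $\cR\geq Kg$. Let $q>0$, and let $a>0$ solve $a'=2Ka+1-q$ on $[s,t]$. Let $f,h$ be bounded positive continuous functions on $M$. If the inequality
\begin{equation}\label{tp}
{1\over q}\log P_{s,r}h(x)\leq\log P_{s,r}f(y)+{d_r(x,y)^2\over4a(r)},\qquad\forall x,y\in M,
\end{equation}
holds for $r=s$, then it holds for $r=t$.
\end{proposition}

\noindent{\it Proof}. Let $v$ be a Dirichlet solution on a domain $D$ with $v(s)\leq h$, and let $\delta>0$. Set $F=q^{-1}\log v$ and $G=\log(P_{s,r}f+\delta)$. Where $v>0$ we have
\begin{equation}\label{FG}
\Box F=q|\nabla F|^2,\qquad\Box G=|\nabla G|^2.
\end{equation}
It suffices to show that
$$\Psi(r,x,y)=F(r,x)-G(r,y)-{d_r(x,y)^2\over4a(r)}-\delta(r-s)\leq0$$
on $[s,t]\times\overline D\times M$, for then we let $\delta\to0$ and take the supremum over $v$.

Suppose not. Since $F$ is bounded above and $G\geq\log\delta$, the set $\{\Psi\geq0\}$ is compact by (\ref{proper}). So $\Psi$ has a positive maximum at some $(r,x,y)$. Here $r>s$ by hypothesis, and $x\in D$ because $F=-\infty$ on $\partial D$.

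Let $\gamma:[0,1]\to M$ be a minimizing $g(r)$-geodesic from $x$ to $y$, constant if $x=y$, and let $\ell=|\dot\gamma|$. The energy of a curve $\sigma:[0,1]\to M$ is at least the squared distance between its endpoints, with equality for $\gamma$. Hence $(r,\gamma)$ maximizes
$$(r,\sigma)\mapsto F(r,\sigma(0))-G(r,\sigma(1))-{1\over4a(r)}\int_0^1|\dot\sigma|^2_{g(r)}-\delta(r-s).$$
We vary this expression, so the cut locus plays no role. The first variation in $\sigma$ gives
\begin{equation}\label{first}
\nabla F(x)=-{\dot\gamma(0)\over2a},\qquad\nabla G(y)=-{\dot\gamma(1)\over2a}.
\end{equation}
Let $e_1,\dots,e_n$ be a parallel orthonormal frame along $\gamma$. Along the variations $\sigma_z=\exp_\gamma(ze_i)$, the second derivatives of the energy at $z=0$ add up to $-2\int_0^1Ric(\dot\gamma,\dot\gamma)$. Therefore
$$\Delta F(x)-\Delta G(y)\leq-{1\over2a}\int_0^1Ric(\dot\gamma,\dot\gamma).$$
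By (\ref{first}), $\nabla\phi\cdot\nabla F(x)-\nabla\phi\cdot\nabla G(y)={1\over2a}\int_0^1\nabla^2\phi(\dot\gamma,\dot\gamma)$, and so
\begin{equation}\label{second}
LF(x)-LG(y)\leq-{1\over2a}\int_0^1Ric(L)(\dot\gamma,\dot\gamma).
\end{equation}
Finally, the left derivative in $r$ is nonnegative. Using (\ref{FG})--(\ref{second}), we obtain
\begin{align*}
\delta&\leq\partial_rF(x)-\partial_rG(y)-{1\over4a}\int_0^1\partial_rg(\dot\gamma,\dot\gamma)+{a'\ell^2\over4a^2}\\
&\leq-{1\over2a}\int_0^1\cR(\dot\gamma,\dot\gamma)+{\ell^2\over4a^2}(q-1+a')
\ \leq\ {\ell^2\over4a^2}(q-1+a'-2Ka)=0,
\end{align*}
a contradiction.\hfill$\square$

\section{Log-Sobolev inequalities and $K$-super Perelman Ricci flows}

The statements (ii)--(vi) are instances of one inequality. For $k\in\{0,1\}$ put
$$u(r)=P_{s,r}f,\qquad w(r)={|\nabla u(r)|^2\over u(r)^k},\qquad\Phi(z)=\begin{cases}z\log z,&k=1,\\ z^2/2,&k=0.\end{cases}$$
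Let $\theta\in\mathbb{R}$, and let $c\geq0$ solve $c'=2Kc+\theta$ on $[s,t]$. The inequality is
\begin{equation}\label{one}
c(t)w(t)\leq c(s)P_{s,t}w(s)+\theta\big(P_{s,t}\Phi(f)-\Phi(P_{s,t}f)\big).
\end{equation}
Terms with coefficient zero are omitted, and there is nothing to prove if the first term on the right is infinite. The five cases are as follows.
$$\begin{array}{c|c|c|c}
\theta&c(r)&k=1&k=0\\ \hline
-1&(1-e^{-2K(t-r)})/2K&{\rm(ii)}&{\rm(iv)}\\
1&(e^{2K(r-s)}-1)/2K&{\rm(iii)}&{\rm(v)}\\
0&e^{2K(r-s)}&&{\rm(vi)}
\end{array}$$

\subsection{From the flow to the inequalities}

\noindent{\bf Proof of Theorem \ref{main}, first part}. We assume (i) and prove (\ref{one}). Write $P=P_{s,t}$ and $u=Pf$. In Steps 1 and 2, $f$ is positive, Lipschitz, and constant outside a compact set. Replacing $c$ by $c+\delta e^{2Kr}$ and letting $\delta\to0$, we may suppose in these steps that $c>0$.

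\smallskip
{\it Step 1: $k=1$}. For small $\eps>0$, put $a=\eps c$ and $q=1-\eps\theta$, so that $a'=2Ka+1-q$. Let $\psi=\log f$ and
$$\psi_\eps(x)=\inf_y\Big\{\psi(y)+{d_s(x,y)^2\over4a(s)}\Big\},\qquad h=e^{q\psi_\eps}.$$
Then $h$ is bounded, positive and continuous, and (\ref{tp}) holds for $r=s$ by definition. So it holds for $r=t$. Choosing $y=\exp_x(-2a(t)\nabla\log u)$ in the metric $g(t)$, we get at $x$
\begin{equation}\label{up}
\log Ph\leq(1-\eps\theta)\big(\log u-\eps c(t)|\nabla\log u|^2\big)+o(\eps).
\end{equation}

Let $\Lambda>0$ be a Lipschitz constant of $\psi$. Only points with $d_s(x,y)<4a(s)\Lambda$ matter in the infimum. Let $\Lambda_\eps(x)\leq\Lambda$ be the supremum of $|\psi(y)-\psi(x)|/d_s(x,y)$ over these $y\neq x$. Then $\psi_\eps\geq\psi-a(s)\Lambda_\eps^2$, and $\Lambda_\eps\to|\nabla\psi|$ pointwise. As $e^z\geq1+z$, we have $h\geq f(1-\eps\theta\psi-\eps qc(s)\Lambda_\eps^2)$. By dominated convergence,
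\begin{equation}\label{low}
Ph\geq u-\eps\Big(\theta P(f\log f)+c(s)P{|\nabla f|^2\over f}\Big)+o(\eps).
\end{equation}
Comparing the terms of order $\eps$ in (\ref{up}) and (\ref{low}) gives (\ref{one}) for $k=1$.

\smallskip
{\it Step 2: $k=0$}. Step 1 with $f=1$ and $\theta=0$ gives $\nabla P_{s,t}1=0$ for all $t$. Hence $\partial_tP_{s,t}1=0$, and $P_{s,t}1=1$. Now apply Step 1 to $1+\eps f$, divide by $\eps^2$ and let $\eps\to0$. This gives (\ref{one}) for $k=0$.

\smallskip
{\it Step 3: general $f$}. Fix $o\in M$ and let
$$f_j=\max\big\{1/j,\ \min\{f,\ j-d_s(o,\cdot)/j\}\big\}.$$
Then $f_j$ is constant outside a compact set, $f_j\to f$, and $f_j\leq\max\{f,1\}$. So $Pf_j\to Pf$ and $\nabla Pf_j\to\nabla Pf$. Since $-1\leq\Phi(f_j)\leq\Phi(f)+1$, we also have $P\Phi(f_j)\to P\Phi(f)$, by dominated convergence if the limit is finite and by Fatou's lemma otherwise.

If $f$ is locally Lipschitz, Steps 1 and 2 apply to $f_j$, and $|\nabla f_j|^2/f_j^k\leq|\nabla f|^2/f^k+1/j$. If $f$ is merely continuous, then $c(s)=0$, and (\ref{one}) holds for $f_j$ by uniform approximation with smooth functions. In both cases we conclude by letting $j\to\infty$.\hfill$\square$

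\subsection{From the inequalities to the flow}

\noindent{\bf Proof of Theorem \ref{main}, second part}. Suppose that (i) fails. By continuity, $(\cR-Kg)(X,X)<0$ for some vector $X$ at a point $(s,x_0)$ with $s<T$. Fix one of the five cases in the table. Choose a smooth $f>0$, constant outside a compact set, such that at $(s,x_0)$
$$f=1,\qquad\nabla f=X,\qquad\nabla^2f=k\,df\otimes df.$$
For $u=P_{s,r}f$, the Bochner formula reads
$$\Box|\nabla u|^2=-2|\nabla^2u|^2-2\cR(\nabla u,\nabla u)\qquad\mbox{a.e.}$$
With the quotient rule when $k=1$, it gives
\begin{equation}\label{boch}
\Box w+2Kw=-{2\over u^k}\Big(\Big|\nabla^2u-k{du\otimes du\over u}\Big|^2+(\cR-Kg)(\nabla u,\nabla u)\Big).
\end{equation}
The right side is continuous and is positive at $(s,x_0)$. So it is at least some $\delta>0$ on $[s,t_0]\times\overline B$, where $t_0>s$ and $B$ is a small coordinate ball centered at $x_0$.

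For $t\in(s,t_0]$ and $r\in[s,t]$, consider the defect in (\ref{one}),
$$Z(r)=c(r)w(r)-c(s)P_{s,r}w(s)-\theta\big(P_{s,r}\Phi(f)-\Phi(u(r))\big).$$
We have $Z(s)=0$, and $Z$ is bounded on $[s,t]\times\overline B$ uniformly in $t$. Since $\Box\Phi(u)=-w$ and $c'-\theta=2Kc$,
$$\Box Z=c\,(\Box w+2Kw)\geq\delta c\qquad\mbox{a.e. on }[s,t]\times B.$$
In the coordinates of $B$, let $\rho=|x-x_0|^2+N(r-s)$. As $|\nabla\rho|^2$ is bounded by a constant times $|x-x_0|^2$, we have $\Box\rho^3=3\rho^2\Box\rho-6\rho|\nabla\rho|^2\geq0$ for large $N$. For a large $C$ independent of $t$, the supersolution $Z-\delta\int_s^rc+C\rho^3$ is nonnegative at $r=s$ and on $\partial B$. The maximum principle gives
$$Z(t,x_0)\geq\delta\int_s^tc(r)\,dr-CN^3(t-s)^3.$$
In each row of the table, $\int_s^tc\geq(t-s)^2/4$ for $t$ close to $s$. Then $Z(t,x_0)>0$, and (\ref{one}) fails. Thus each of (ii)--(vi) implies (i).\hfill$\square$

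\begin{remark}{\rm
The second part uses only that $P_{s,r}$ produces solutions near $(s,x_0)$. Under (i), bounded solutions are unique, as shown below. So for bounded data, nothing depends on the choice of the minimal semigroup.}
\end{remark}

\subsection{Hamilton's Harnack inequality}

\noindent{\bf Proof of Theorem \ref{ham}}. Let $f=u(0)$. By minimality, $u\geq P_{0,t}f$ and $A-u\geq P_{0,t}(A-f)$. Since $P_{0,t}1=1$, it follows that $u=P_{0,t}f$. Now apply (iii) with $-K$ in place of $K$, and use $P_{0,t}(f\log f)\leq u\log A$. The second inequality follows from $z/(1-e^{-z})\leq1+z$ for $z>0$.\hfill$\square$

\begin{remark}{\rm
On a closed manifold with $d\mu=e^{-\phi}dv$ independent of $t$, (\ref{boch}) also gives the $W$-entropy formula of \cite{LL}. Take $s=0$, $k=1$, $E=\int_M(f\log f-u\log u)d\mu$ and $I=E'=\int_Mw\,d\mu$. The entropy of \cite{LL} is $W_K=H_K+{\sinh(2Kt)\over2K}H_K'$ with $H_K={2K\over1-e^{-2Kt}}E$. This simplifies to $W_K=KE+{1\over2}(1+e^{2Kt})I$. Hence $W_K'={1\over2}(1+e^{2Kt})(I'+2KI)$, and integrating (\ref{boch}) yields
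$$W_K'=-(1+e^{2Kt})\int_M\big(|\nabla^2\log u|^2+(\cR-Kg)(\nabla\log u,\nabla\log u)\big)u\,d\mu.$$
The other $W$-entropy results of \cite{LL} are not treated here.}
\end{remark}

\end{document}
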